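\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the spectral transition\\[.2em]
in the regular Smilansky model}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} Barseghyan and Exner proved that the regular Smilansky
Hamiltonian is bounded from below up to a critical coupling, and that beyond
it every real number is in the spectrum. We give a short proof of this
theorem. The supercritical part is reduced to a single identity, obtained by
taking the harmonic conjugate of $xy$ as the phase of the trial functions. The
identity also shows that the absolutely continuous spectrum is the whole line.
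Strips and several channels are handled by localization.

\bigskip

\textbf{Mathematics Subject Classification (2020).} 81Q10, 35J10

\bigskip

\textbf{Keywords.} Smilansky model, spectral transition, conjugate harmonic
functions

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Smilansky \cite{Sm04} observed that a single harmonic oscillator can make the
motion of a quantum particle irreversible. In his model the particle
coordinate $x$ and the oscillator coordinate $y$ interact through the term
$\lambda y\delta(x)$, and for large $|\lambda|$ this term opens a channel to
infinity along the $y$-axis. The accompanying change of the spectrum was
established by Solomyak and his collaborators \cite{So04, ES05, NS06}.
Guarneri \cite{Gu11} studied the dynamics and raised the question of a
counterpart with a regular potential.

Such a counterpart was found by Barseghyan and Exner \cite{BE14}. It is the
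operator
\begin{equation}\label{H}
H=-\frac{\partial^2}{\partial x^2}-\frac{\partial^2}{\partial y^2}
+\omega^2y^2-\lambda y^2V(xy)\,\chi_{\{|x|\le a\}}
\end{equation}
in $L^2(\R^2)$, where $\omega,a>0$, $\lambda\ge0$, and $V\ge0$ is supported in
$[-a,a]$. They assume that $V$ has a bounded derivative; continuity will be
enough here. The potential is locally bounded and at least $-Cy^2$, so $H$ is
essentially self-adjoint on $C_0^\infty(\R^2)$ by the Faris--Lavine theorem
\cite[Thm.~X.38]{RS}. We keep the letter $H$ for the closure. Since the
closure equals the adjoint, $D(H)$ consists of all $\psi\in L^2$ which the
expression (\ref{H}) maps into $L^2$ in the sense of distributions.

The main result of \cite{BE14}, Theorems 2.1 and 3.1 there, is a dichotomy:
according to the sign of the spectral threshold of a one-dimensional operator,
either $H$ is bounded from below or $\sigma(H)=\R$. The first half was
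originally proved by Neumann bracketing, which the same authors later replaced
by a short scaling argument \cite{BE17a}. The work lies in the second half.
The only proof of it that we know is the original one, which is adapted to a
magnetic field in \cite{BE17b} and outlined in the survey \cite{Ex20}. It uses
a Weyl sequence with a leading term, a corrector and a two-parameter cut-off.
The second $y$-derivative has eighteen terms, each of which is estimated or
cancelled, and nonzero energies require a modified phase.

Our purpose is to remove this computation. We keep from \cite{BE14} the
transverse profile $h(xy)$ and the idea of cutting off on a logarithmic scale,
but we change the phase from $y^2/2$ to $(y^2-x^2)/2$, which is a harmonic
conjugate of $xy$. The Laplacian of the resulting function can then be read
off at once, no corrector is needed, and all energies are treated together.
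The underlying map $z\mapsto z^2$ is of course classical, for instance as the
Levi-Civita transformation of celestial mechanics. In hindsight it also
explains the corrector of \cite{BE14}, which amounts to the factor $1-ix^2/2$,
the beginning of the Taylor series of $\e^{-ix^2/2}$.

Theorems~\ref{th:sub} and~\ref{th:super} below, with their proofs, give the
complete dichotomy. The rest of the paper is supplementary:
Corollary~\ref{c:ac} concerns the absolutely continuous spectrum, and
Section~\ref{s:mult} treats the variants of the model considered in
\cite{BE14}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subcritical case}

The two regimes are distinguished by the operator
\begin{equation}\label{L}
L=-\frac{\D^2}{\D t^2}+W(t)\,,\qquad W:=\omega^2-\lambda V\,,
\end{equation}
in $L^2(\R)$, defined on $H^2(\R)$. For completeness we include the lower
bound, with the proof from \cite[Sec.~2.2]{BE17a}.

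\begin{theorem}\label{th:sub}
If $L\ge0$, then $H\ge0$.
\end{theorem}

\begin{proof}
Let $\varphi\in C_0^\infty(\R^2)$ and put $\varphi_y(t):=\varphi(t/y,y)$ for
$y\ne0$. Dropping $|\partial_y\varphi|^2$ and the cut-off can only lower the
quadratic form, so the substitution $t=xy$ gives
$$
(H\varphi,\varphi)\ge\int_{\R^2}\big(|\partial_x\varphi|^2
+y^2W(xy)|\varphi|^2\big)\,\D x\,\D y
=\int_\R|y|\,(L\varphi_y,\varphi_y)\,\D y\ge0\,.
$$
This suffices, because $C_0^\infty(\R^2)$ is a core for $H$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Supercritical case}

When $L$ has negative spectrum, we show that far out in the channel $H$ acts
as a momentum operator in the variable $\ln y$.

\begin{theorem}\label{th:super}
If $\inf\sigma(L)<0$, then $\sigma(H)=\R$.
\end{theorem}

\begin{proof}
Write $\inf\sigma(L)=-\kappa^2$ with $\kappa>0$. As $V$ has compact support,
$\sigma_\mathrm{ess}(L)=[\omega^2,\infty)$, so $-\kappa^2$ is an eigenvalue.
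Let $h$ be a normalized eigenfunction. It is of class $C^2$, satisfies
$h''-\kappa^2h=Wh$, and is a decaying exponential on either side of $[-a,a]$.
All our trial functions will be supported in $y>1$. There $V(xy)\ne0$ forces
$|x|\le a$, so $H$ acts as $-\Delta+y^2W(xy)$.

Put
$$
t=xy\,,\qquad s=\tfrac12(y^2-x^2)\,,\qquad u=h(t)\,\e^{i\kappa s}.
$$
The functions $t$ and $s$ are harmonic, and their gradients $(y,x)$ and
$(-x,y)$ are orthogonal and of equal length. Hence
$\Delta u=(x^2+y^2)(h''-\kappa^2h)\,\e^{i\kappa s}=(x^2+y^2)W(t)u$, that is,
\begin{equation}\label{u}
\big(-\Delta+y^2W(t)\big)u=-x^2W(t)\,u\,.
\end{equation}

For $g\in L^2(\R)$ let $Jg:=u(x,y)\,g(\ln y)$ if $y>0$, and $Jg:=0$ otherwise.
Let $Pg:=-2i\kappa g'$. Since
$\partial_yu=(xh'+i\kappa yh)\,\e^{i\kappa s}$ and $x=t/y$, the Leibniz rule
and (\ref{u}) give, for $g\in C_0^\infty(0,\infty)$,
\begin{equation}\label{identity}
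HJg=JPg-\frac{\e^{i\kappa s}}{y^2}
\Big(t^2Wh\,g+2th'\,g'+h\,(g''-g')\Big),
\end{equation}
where $W,h,h'$ are evaluated at $t$, and $g,g',g''$ at $\ln y$.

The norms are computed using $\D x\,\D y=\D t\,\D(\ln y)$, which gives
\begin{equation}\label{norm}
\|F(xy)\,G(\ln y)\|_{L^2(\{y>0\})}=\|F\|_{L^2(\R)}\,\|G\|_{L^2(\R)}\,.
\end{equation}
In particular, $J$ is an isometry. As $t^2Wh$, $th'$ and $h$ belong to
$L^2(\R)$, the right-hand side of (\ref{identity}) is square integrable. Thus
$Jg\in D(H)$, and if $g\in C_0^\infty(n,\infty)$ with $n\ge0$, then
\begin{equation}\label{error}
\|HJg-JPg\|\le C\e^{-2n}\big(\|g\|+\|g'\|+\|g''\|\big)
\end{equation}
with $C$ independent of $g$ and $n$.

Given $\mu\in\R$, fix $\eta\in C_0^\infty(1,2)$ with $\|\eta\|=1$ and set
$$
g_n(\xi):=n^{-1/2}\,\e^{i\mu\xi/(2\kappa)}\,\eta(\xi/n)\,,\qquad n=1,2,\dots
$$
Then $\|Jg_n\|=\|g_n\|=1$, the norms $\|g_n'\|$ and $\|g_n''\|$ are bounded,
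and $\|(P-\mu)g_n\|=2\kappa\|\eta'\|/n$. By (\ref{error}),
$$
\|(H-\mu)Jg_n\|\le\frac{2\kappa\|\eta'\|}{n}+\mathcal{O}(\e^{-2n})\to0\,,
$$
so $\mu\in\sigma(H)$.
\end{proof}

The spectrum has no isolated points, so all of it is essential. Because the
error in (\ref{error}) is integrable in $n$, Cook's method
\cite[Sec.~XI.3]{RS} gives more. The following fact is known for the singular
model \cite{NS06}, but we have not seen it stated for (\ref{H}).

\begin{corollary}\label{c:ac}
If $\inf\sigma(L)<0$, then $\sigma_\mathrm{ac}(H)=\R$.
\end{corollary}

\begin{proof}
Regard $P$ as a self-adjoint operator in $L^2(\R)$. For
$g\in C_0^\infty(\R)$ we have $\e^{-i\tau P}g=g(\cdot-2\kappa\tau)$, so
(\ref{error}) yields
$$
\Big\|\frac{\D}{\D\tau}\,\e^{i\tau H}J\e^{-i\tau P}g\Big\|
=\|(HJ-JP)\,\e^{-i\tau P}g\|=\mathcal{O}(\e^{-4\kappa\tau})
\quad\text{as}\quad\tau\to+\infty\,.
$$
The isometries $\e^{i\tau H}J\e^{-i\tau P}$ therefore converge on a dense set,
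and hence strongly, to an isometry $\Omega$. Shifting $\tau$ shows that
$\e^{irH}\Omega=\Omega\,\e^{irP}$ for all $r\in\R$. Thus the range of $\Omega$
reduces $H$, and the part of $H$ in it is unitarily equivalent to $P$, whose
spectrum is $\R$ and is absolutely continuous.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intervals and multiple channels}\label{s:mult}

The two variants can be handled together. Let $I\subset\R$ be an open
interval, bounded or not, and let $b_1,\dots,b_N\in I$ be distinct. On
$I\times\R$ consider the expression
\begin{equation}\label{HN}
T=-\Delta+\omega^2y^2-\sum_{j=1}^NU_j\,,\qquad
U_j:=\lambda_jy^2V_j\big((x-b_j)y\big)\,\chi_{\{|x-b_j|\le a_j\}}\,,
\end{equation}
where each triple $\lambda_j,V_j,a_j$ satisfies the assumptions made on
$\lambda,V,a$. (In \cite{BE14} the argument of $V_j$ is printed as $xy$; the
translation is needed to place the channel at $x=b_j$.) Let $L_j$ be the
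corresponding operators (\ref{L}) on the whole line.

Fix $\delta>0$ so that the intervals $[b_j-2\delta,b_j+2\delta]$ are disjoint
and lie in $I$. Choose smooth real functions $\phi_0,\dots,\phi_N$ of $x$ with
$\sum_j\phi_j^2=1$ such that, for $j\ge1$, $\phi_j$ is supported in the $j$-th
of these intervals and equals one for $|x-b_j|\le\delta$.

\begin{theorem}\label{th:locsuper}
If $\inf\sigma(L_j)<0$ for some $j$, then every self-adjoint extension of
$T|_{C_0^\infty(I\times\R)}$ in $L^2(I\times\R)$ has spectrum $\R$.
\end{theorem}

\begin{proof}
We may assume $b_j=0$. Let $H$ be the operator (\ref{H}) for the $j$-th
channel alone and, given $\mu\in\R$, let $\psi_n=Jg_n$ be as in the proof of
Theorem~\ref{th:super}. The function $\phi_j\psi_n$ is in
$C_0^2(I\times\R)$, so by mollification it lies in the domain of every such
extension. For large $n$ the other channels vanish on its support, and
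$$
(T-\mu)(\phi_j\psi_n)=\phi_j(H-\mu)\psi_n
-2\phi_j'\,\partial_x\psi_n-\phi_j''\psi_n\,.
$$
The last two terms, and also $(1-\phi_j)\psi_n$, vanish unless $|x|\ge\delta$
and $y\ge\e^n$, in which case $|t|\ge\delta\e^n$ and $y\le|t|/\delta$. Since
$\partial_xu=(yh'-i\kappa xh)\,\e^{i\kappa s}$, all three are bounded in
modulus by
$$
C\big(|h(t)|+|th'(t)|\big)\,\chi_{\{|t|\ge\delta\e^n\}}\,|g_n(\ln y)|\,,
$$
and their norms tend to zero by (\ref{norm}). Hence $\|\phi_j\psi_n\|\to1$ and
$\|(T-\mu)(\phi_j\psi_n)\|\to0$.
\end{proof}

\begin{theorem}\label{th:locsub}
If $L_j\ge0$ for all $j$, then the form
$$
q[\varphi]:=\int_{I\times\R}\Big(|\nabla\varphi|^2
+\Big(\omega^2y^2-\sum_{j=1}^NU_j\Big)|\varphi|^2\Big)\,\D x\,\D y\,,
\qquad\varphi\in C_0^\infty(\R^2)|_{I\times\R}\,,
$$
is bounded from below in $L^2(I\times\R)$.
\end{theorem}

\begin{proof}
The relation $\sum_j\phi_j^2=1$ gives the usual IMS localization formula
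$$
q[\varphi]=\sum_{j=0}^N\big(q[\phi_j\varphi]-\|\phi_j'\varphi\|^2\big)\,.
$$
For $k\ne j$ we have $|x-b_k|\ge\delta$ on the support of $\phi_j$, and hence
$U_k\le\lambda_ka_k^2\|V_k\|_\infty/\delta^2$ there. With these bounded terms
removed, $q[\phi_j\varphi]$ is nonnegative, trivially for $j=0$ and by
Theorem~\ref{th:sub} for $j\ge1$. The derivatives $\phi_j'$ are bounded, and
the claim follows.
\end{proof}

For $I=\R$ the operator (\ref{HN}) is again essentially self-adjoint on
$C_0^\infty(\R^2)$, and the two theorems give the multichannel dichotomy
\cite[Thm.~4.3]{BE14}.

Now let $I=(-c,c)$, with one channel at the origin. If the Dirichlet
restriction of $L$ to $I$ has a negative threshold, so does $L$. Thus
Theorem~\ref{th:locsuper} contains \cite[Thm.~4.1 and Cor.~4.2]{BE14}. If
$L\ge0$, Theorem~\ref{th:locsub} shows that the Dirichlet, Neumann and
periodic realizations defined by $q$ are bounded from below.

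In a strip, too, the transition is therefore governed by $L$ on the whole
line, whereas \cite[Cor.~2.2]{BE14} asserts a lower bound whenever $c\ge a$
and the restriction of $L$ to $I$ is nonnegative. In the Neumann and periodic
cases this hypothesis implies $L\ge0$, since the ground state, continued by
reflection or periodically, is a positive supersolution for $L$. In the
Dirichlet case it has to be replaced by $L\ge0$. Indeed, suppose that the
Dirichlet threshold is zero. If $L$ were nonnegative, the Dirichlet ground
state extended by zero would be a compactly supported eigenfunction of $L$,
which is impossible. So $\inf\sigma(L)<0$, and Theorem~\ref{th:locsuper}
applies.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BE17b}

\bibitem[BE14]{BE14}
D.~Barseghyan, P.~Exner: A regular version of Smilansky model,
\emph{J. Math. Phys.} \textbf{55} (2014), 042104. Formulas and statements are
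cited from the preprint arXiv:1308.4249.

\bibitem[BE17a]{BE17a}
D.~Barseghyan, P.~Exner: A regular analogue of the Smilansky model: spectral
properties, \emph{Rep. Math. Phys.} \textbf{80} (2017), 177--192;
arXiv:1609.03008.

\bibitem[BE17b]{BE17b}
D.~Barseghyan, P.~Exner: A magnetic version of the Smilansky--Solomyak model,
\emph{J. Phys. A: Math. Theor.} \textbf{50} (2017), 485203; arXiv:1708.07375.

\bibitem[ES05]{ES05}
W.D.~Evans, M.~Solomyak: Smilansky's model of irreversible quantum graphs, I:
the absolutely continuous spectrum, \emph{J. Phys. A: Math. Gen.} \textbf{38}
(2005), 4611--4627; arXiv:math/0503497.

\bibitem[Ex20]{Ex20}
P.~Exner: Schr\"odinger operators with a switching effect, arXiv:2002.02136.

\bibitem[Gu11]{Gu11}
I.~Guarneri: Irreversible behaviour and collapse of wave packets in a quantum
system with point interactions, \emph{J. Phys. A: Math. Theor.} \textbf{44}
(2011), 485304; arXiv:1101.0328.

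\bibitem[NS06]{NS06}
S.N.~Naboko, M.~Solomyak: On the absolutely continuous spectrum in a model of
an irreversible quantum graph, \emph{Proc. London Math. Soc.} \textbf{92}
(2006), 251--272.

\bibitem[RS]{RS}
M.~Reed, B.~Simon: \emph{Methods of Modern Mathematical Physics, I--IV},
Academic Press, New York 1972--1979.

\bibitem[Sm04]{Sm04}
U.~Smilansky: Irreversible quantum graphs, \emph{Waves Random Media}
\textbf{14} (2004), S143--S153.

\bibitem[So04]{So04}
M.~Solomyak: On a differential operator appearing in the theory of
irreversible quantum graphs, \emph{Waves Random Media} \textbf{14} (2004),
S173--S185.

\end{thebibliography}

\end{document}
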